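\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\bangle#1{\langle #1 \rangle}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cT{{\mathcal T}}
\def\conv{{\rm conv}}
\def\cone{{\rm cone}}
\def\pr{{\rm pr}}

\begin{document}

\sloppy

\title[On Oda's question]
{On the multiplication map of a toric algebra
\\
and Oda's question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14M25, 52B20, 13A02}

\begin{abstract}
Oda asked whether the multiplication of sections of an ample
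and a nef line bundle on a smooth projective toric variety is
surjective. We prove surjectivity after raising the ample
bundle to a power $O(d \log^2 d)$, where $d$ is the Iitaka
dimension of the nef one. This holds for singular varieties
as well, where it is optimal up to the logarithmic factor.
For $d \le 2$, we answer Oda's question affirmatively on
varieties of any dimension.
\end{abstract}

\maketitle

\section{Statement and discussion of the results}

The subject of this note is the product of two homogeneous
components of a toric algebra. Fix an algebraically closed
field $\KK$, a pointed rational polyhedral cone
$\gamma \subseteq \RR^n$ and a homomorphism
$\deg \colon \ZZ^n \to M$ to a lattice.
These data define an $M$-graded algebra
$$
A \ := \ \KK[\gamma \cap \ZZ^n] \ = \ \bigoplus_{u \in M} A_u,
$$
for instance a graded polynomial ring. The lattice points of
the polyhedron $\Delta_u := \gamma \cap \deg_\RR^{-1}(u)$ give
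a basis of $A_u$. Let us call $u \in M$ a {\em weight\/} if
$\Delta_u$ is nonempty, and an {\em integral\/} weight if,
in addition, the vertices of $\Delta_u$ are lattice points.
The {\em GIT-cone\/} $\lambda(u)$ of a weight is the
intersection of all images of faces of $\gamma$ that
contain~$u$.

Arzhantsev and Hausen~\cite[Thm.~1.1]{ArHa} showed, even for
arbitrary finitely generated integral algebras, that
$v \in \lambda(u)$ implies $A_{mu}A_{mv} = A_{mu+mv}$ for
sufficiently divisible~$m$. Their argument multiplies both
weights and gives no bound on~$m$. We leave $v$ untouched and
ask: given integral weights $u$ and $v \in \lambda(u)$,
for which $m > 0$ is
$$
A_{mu} \otimes_\KK A_v \ \to \ A_{mu+v}
$$
surjective? If $A$ is the Cox ring of a smooth projective
toric variety and $u$ is an ample class, then $\lambda(u)$ is
the nef cone, and all its weights are integral. Whether
$m = 1$ works in this situation is {\em Oda's question\/}
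from 1997, see~\cite{Oda}. Our first result bounds $m$ almost
optimally in terms of the dimension of $\Delta_v$ alone.
The second one settles Oda's question when this dimension is
at most two.

The first result is best stated for polyhedra. All polyhedra
are assumed to be convex and to have a vertex.
A {\em lattice polyhedron\/} is a rational one whose vertices
are lattice points, and its {\em edge vectors\/} are the
primitive lattice vectors parallel to its edges.
If a linear form $w$ is bounded below on a polyhedron $P$,
then $P_w$ denotes the face on which $w$ is minimal.
We say that $P$ {\em refines\/} $Q$ if the normal fan of $P$
subdivides that of $Q$. Equivalently, both have the same
recession cone, and $Q_w$ is a vertex whenever $P_w$ is one.

Suppose that $P$ refines a lattice polyhedron $Q$.
If $P_w$ and $Q_w$ are both edges, then they are parallel,
and we call $P_w$ a {\em $Q$-edge}. Its {\em length}, possibly
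infinite, is measured in multiples of an edge vector of $Q_w$.

\begin{theorem}
\label{maina}
There is an absolute constant $C > 0$ such that the following
holds with
$$
c(d) \ := \ \min \bigl( d^2, \; C d \log^2(d+1) \bigr).
$$
Let $Q \subseteq \RR^n$ be a lattice polyhedron of
dimension~$d$, and let $P \subseteq \RR^n$ be a polyhedron
refining $Q$ whose $Q$-edges have length at least $c(d)$.
Then $P + Q$ equals $P + (Q \cap \ZZ^n)$. In particular,
$$
(P + Q) \cap \ZZ^n \ = \ (P \cap \ZZ^n) + (Q \cap \ZZ^n).
$$
\end{theorem}

\begin{corollary}
\label{cora}
Let $c(d)$ be as in Theorem~\ref{maina}.
\begin{enumerate}
\item
Let $u$ and $v \in \lambda(u)$ be integral weights of $A$.
Then $A_{mu}A_v = A_{mu+v}$ holds for every positive integer
$m \ge c(\dim \Delta_v)$.
\item
Let $X$ be a projective toric variety, $\cL$ an ample line
bundle, and $\cN$ a nef line bundle of Iitaka dimension $d$.
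Suppose that $\cL$ has degree at least $c(d)$ on each invariant
curve on which $\cN$ has positive degree. Then
$$
H^0(X,\cL) \otimes H^0(X,\cN) \ \to \ H^0(X,\cL \otimes \cN)
$$
is surjective.
\end{enumerate}
\end{corollary}

Thus, one power of an ample bundle, depending only on
$\dim X$, works for all nef bundles at once.
In this generality, $c(d)$ cannot be replaced with $d-1$,
and so our bound is sharp up to a factor $O(\log^2 d)$.

\begin{example}
\label{sharp}
For $d \ge 2$, consider in $\RR^{d+1}$ the lattice polytopes
$$
Q \ := \ \conv(0,e_1,\ldots,e_d),
\qquad
P \ := \ (d-1)\bigl( Q + [0,(1,\ldots,1,d+1)] \bigr).
$$
Then $P$ refines $Q$, and all its edges have length $d-1$.
The slice $y_{d+1} = 1$ of $P$ is given by
$$
y_1, \ldots, y_d \ \ge \ \frac{1}{d+1},
\qquad
y_1 + \ldots + y_d \ \le \ d - 1 + \frac{d}{d+1}.
$$
It contains no lattice point. Hence the lattice point
$(1,\ldots,1) \in P+Q$ is not a sum of lattice points of $P$
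and~$Q$.
\end{example}

\begin{remark}
The closest earlier result is due to Haase and
Hofmann~\cite{HaHo}. For $d$-dimensional rational polytopes,
they obtain the conclusion of Theorem~\ref{maina} if each edge
of $P$ is at least $d$ times as long as the corresponding edge
of $Q$; so their condition on $P$ grows with $Q$.
If $Q$ is a multiple of a lattice polytope $P$, then
decomposability of lattice points under a quadratic bound on
the edge lengths is Gubeladze's theorem~\cite{Gu},
see also~\cite{HaHo}. For lattice polygons in the plane,
it needs no length condition, by Haase, Nill, Paffenholz and
Santos~\cite{HNPS}. Simultaneous dilations of $P$ and $Q$ are
treated in~\cite{Ar}. To our knowledge, no bound independent
of $Q$ was available in dimension three or higher.
\end{remark}

We turn to Oda's question itself. For surfaces, it was answered
by Fakhruddin~\cite{Fa}. According to our second result,
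it suffices that the image of the map defined by the nef bundle
is of dimension at most two. By Example~\ref{sharp} with $d=2$,
smoothness is essential here, in contrast to the case of
surfaces.

\begin{theorem}
\label{mainb}
Let $X$ be a smooth projective toric variety of any dimension,
$\cL$ an ample line bundle, and $\cN$ a nef line bundle of
Iitaka dimension at most two. Then the multiplication map
$$
H^0(X,\cL) \otimes H^0(X,\cN) \ \to \ H^0(X,\cL \otimes \cN)
$$
is surjective.
\end{theorem}

\begin{remark}
By iteration, Theorem~\ref{mainb} extends to tensor products
of such bundles $\cN$. We do not settle Oda's question in
general. On threefolds, our results leave the case that $\cN$
is big and has positive degree on an invariant curve of
$\cL$-degree at most eight. Positive answers are also known
if $X$ is a threefold and $\cN$ is a power of $\cL$,
see~\cite{CuLi} and the earlier proof cited there, and if the
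polytope of $\cL$ is combinatorially a product of simplices,
a result of Ikeda, see~\cite{CLL}.
\end{remark}

\begin{remark}
To prove Theorem~\ref{maina}, we write a given point as $p+q$,
where $P$ is wide around $p$, and then round $q$ to a lattice
point without leaving $Q$. The Euclidean structure that measures
width is a constrained version of Lewis' position~\cite{Le}.
The rounding step, Proposition~\ref{rounding}, borrows from
discrepancy theory the use of an exponential potential and
Rothvoss' idea~\cite{Ro} of projecting a Gaussian vector to a
convex set. The comparison of parallel chords in
Proposition~\ref{plane} is in the spirit of~\cite{HNPS}.
\end{remark}

\section{Proof of the results}

Throughout, $Q \subseteq \RR^n$ is a lattice polyhedron of
dimension $d \ge 1$; for $d = 0$, all assertions are trivial.
After a lattice translation, its affine hull is a linear
subspace $V \subseteq \RR^n$. We write $\Gamma := V \cap \ZZ^n$.

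Whether a point $x$ lies in $P+Q$, or in $P + (Q \cap \Gamma)$,
depends only on the slice $P \cap (x+V)$. So we start by
recording what such a slice inherits from $P$.

\begin{proposition}
\label{slice}
Let $P$ refine $Q$, suppose that all $Q$-edges have length at
least~$\ell$, and let $B := P \cap (x+V)$ be nonempty.
If a linear form $w$ is bounded below on $Q$ and $g$ is an edge
vector of $Q_w$, then $B_w$ contains a translate of
$[0,\ell g]$.
\end{proposition}

\begin{proof}
Let $E = Q_{w_1}$ be an edge of $Q_w$ parallel to $g$.
For small $\varepsilon > 0$, the form $w + \varepsilon w_1$
defines the face $E$ of $Q$ and a face of $B$ inside $B_w$.
So we may assume $Q_w = E$. Take $b \in B_w$. By linear
programming duality, we can add to $w$ a form vanishing on $V$
and achieve $b \in P_w$. This changes neither $Q_w$ nor $B_w$.
It suffices to show that $b + \RR g$ meets $P_w$ in a set of
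length at least $\ell$.

The faces $P_w$ and $E$ have the same recession cone, which
settles the case of unbounded $E$. Otherwise $P_w$ is a polytope,
and we project it along $g$. The fibre over a vertex of the
image is a face $P_{w + \varepsilon w_2}$ with $w_2(g) = 0$ and
small $\varepsilon > 0$. Because of $Q_{w + \varepsilon w_2} = E$,
this face is not a vertex. Thus, it is a $Q$-edge and has length
at least $\ell$. By convexity, all fibres have length at
least~$\ell$.
\end{proof}

Next comes the rounding step. It uses two known facts on a
standard Gaussian vector $Z$ in a Euclidean space $W$.
\begin{itemize}
\item[(BS)]
(Banaszczyk and Szarek~\cite{BaSz}.)
If $K \subseteq W$ is closed and convex, and $Z \in K$ holds with
probability at least $1/2$, then $K$ meets every translate of
every full lattice in $W$ that is generated by vectors of norm
at most one.
\item[(MP)]
(Maurey and Pisier~\cite[Thm.~2.2]{Pi}.)
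Let $f \colon W \to \RR$ be Lipschitz with $\EE f(Z) = 0$,
and let $Z'$ be an independent copy of $Z$.
For any convex $\varphi \colon \RR \to \RR$, one has
$\EE \varphi(f(Z)) \le
\EE \varphi(\frac{\pi}{2} \bangle{\nabla f(Z),Z'})$.
In particular,
$$
\EE \exp(f) \ \le \ \EE \exp \bigl( \tfrac54 |\nabla f|^2 \bigr),
\qquad
\EE f^2 \ \le \ \tfrac52 \, \EE |\nabla f|^2.
$$
\end{itemize}

\begin{proposition}
\label{rounding}
Equip $V$ with a Euclidean structure. Let $G \subseteq V$ be a
lattice polyhedron whose edge vectors have norm at most one,
and let $q \in G$.
\begin{enumerate}
\item
There is a $q' \in G \cap \Gamma$ with $|q'-q| \le d/2$.
\item
Let $\{a_1, \ldots, a_N\} \subseteq V$ be a set of $N$ unit
vectors that contains an orthonormal basis and is stable under
$a \mapsto -a$. Then there is a $q' \in G \cap \Gamma$ with
$$
|\bangle{a_j,q'-q}| \ \le \ C_0 \log^2 N,
\qquad j = 1, \ldots, N,
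$$
where $C_0$ is an absolute constant.
\end{enumerate}
\end{proposition}

\begin{proof}
For~(i), we achieve $|q'-q|^2 \le k(k+1)/8$ by induction on
$k = \dim G$; the case $k=0$ is clear.
Write $q = q_0 + \xi_1g_1 + \ldots + \xi_kg_k$ with a vertex
$q_0$ and edge vectors $g_i$. Rounding the $\xi_i$ to
neighbouring integers, independently at random and without bias,
causes an expected squared error of at most $k/4$.
So the affine hull of $G$ has a lattice point within distance
$\sqrt{k}/2$ of $q$. If it lies in $G$, we are done.
Otherwise, a point $q_1$ of the relative boundary of $G$ nearest
to $q$ satisfies $|q-q_1|^2 \le k/4$, and it lies in a facet
orthogonal to $q-q_1$. The induction hypothesis for this facet
and Pythagoras' theorem give the claim.

For~(ii), let $s$ be the least positive integer with
$2^s \ge 15N(s+1)^2$. Put $\sigma := s+1$ and
$\beta := 11\sigma$. Then we have $\beta = O(\log N)$.

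\smallskip
{\em Choice of a face.}
For $y \in G$, let $\Pi_y$ be the orthogonal projection onto the
linear space parallel to the smallest face containing $y$.
Consider
$$
\Psi \colon G \ \to \ \RR,
\qquad
y \ \mapsto \
\sum_{j=1}^N
\exp \left( \frac{\bangle{a_j,y-q}}{\beta} + |\Pi_y a_j|^2 \right).
$$
This function is lower semicontinuous, because $|\Pi_y a_j|$
can only drop when passing to a smaller face, and it tends to
infinity with $|y|$. Let $y_0$ be a minimizer and
$\mu_1, \ldots, \mu_N$ the summands of $\Psi(y_0)$.
We have $\Psi(y_0) \le \Psi(q) \le 3N$. Moreover, $a_k = -a_j$
implies $\mu_j\mu_k \ge 1$ and thus $\mu_j + \mu_k \ge 2$.
Consequently, for all $j$ and all $z \in V$,
\begin{equation}
\label{weights}
\sum_k \mu_k \le 3N,
\quad
|\bangle{a_j,y_0-q}| \le \beta \log(3N),
\quad
\sum_k \mu_k \bangle{a_k,z}^2 \ge 2|z|^2.
\end{equation}
If $y_0$ is a vertex, we take $q' := y_0$. Otherwise, let $F$ be
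the smallest face containing $y_0$, put $K := F - y_0$,
and let $W$ be the linear span of $K$. The origin is an interior
point of $K \subseteq W$.

For $z \in K$, the map $\Theta_z := \Pi_{y_0} - \Pi_{y_0+z}$ is
the orthogonal projection onto the normal space in $W$ of the
smallest face of $K$ containing $z$. Minimality of $y_0$ gives
$$
\sum_j \mu_j
\ \le \
\sum_j \mu_j
\exp \left( \frac{\bangle{a_j,z}}{\beta} - |\Theta_z a_j|^2 \right).
$$
Looking at small $z$, we see that
$\sum_j \mu_j \bangle{a_j,z}$ vanishes on $W$.
Moreover, using
$2e^{\xi-\theta} \le e^{2\xi} + e^{-2\theta}$ and
$e^{-2\theta} \le 1 - \theta/2$ for $0 \le \theta \le 1$,
we obtain
\begin{equation}
\label{key}
\sum_j \mu_j |\Theta_z a_j|^2
\ \le \
2 \sum_j \mu_j \left( e^{2\bangle{a_j,z}/\beta} - 1 \right)
\qquad \text{for all } z \in K.
\end{equation}

It follows that $K$ contains the unit ball of $W$. Otherwise,
a boundary point of minimal norm has the form $z = r\nu$ with
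$|\nu| = 1$ and $0 < r < 1$. Then $\nu$ lies in the image of
$\Theta_z$. Since $e^\xi - 1 \le \xi + \xi^2$ holds for
$|\xi| \le 1$ and the linear terms cancel, \eqref{key} gives
$$
\sum_j \mu_j \bangle{a_j,\nu}^2
\ \le \
\frac{8}{\beta^2} \sum_j \mu_j \bangle{a_j,\nu}^2.
$$
This is impossible, as the sum is positive and $\beta \ge 11$.

\smallskip
{\em The face has large Gaussian measure.}
Let $Z$ be a standard Gaussian vector in $W$. We claim that
$Z \in K$ holds with probability at least $3/4$.
To see this, we decompose $\sigma Z$ into $s$ points of $K$
and a small remainder.

Let $\pr \colon W \to K$ be the nearest point map. It is the
gradient of the convex function
$\Phi(z) := \max_{y \in K} (\bangle{z,y} - |y|^2/2)$,
and since $K$ contains the unit ball, we have
$|z| - 1/2 \le \Phi(z) \le |z|^2/2$.
So, for any Lipschitz map $r \colon W \to W$, the function
$c \mapsto \EE \, \Phi(r(Z)+c)$ attains a minimum,
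and there $\EE \, \pr(r(Z)+c)$ vanishes.
Starting with $r_0 := \sigma Z$, define for $i = 1, \ldots, s$
$$
z_i \ := \ \pr(r_{i-1} + c_i),
\qquad
r_i \ := \ r_{i-1} - z_i,
$$
where the constant vector $c_i \in W$ is chosen such that
$\EE z_i = 0$. All $z_i$ and $r_i$ are Lipschitz functions
of $Z$ of mean zero.

Write $\Theta_i := \Theta_{z_i}$ for $i \ge 1$, and let
$\Theta_0$ be the orthogonal projection onto $W$.
As long as $z_i$ stays in the relative interior of a fixed face
of $K$, it is the orthogonal projection of $r_{i-1}+c_i$ to the
affine hull of this face, and hence $r_i - \Theta_i r_{i-1}$ is
constant. Prescribing the faces for $z_1, \ldots, z_s$ therefore
partitions $W$ into finitely many convex sets, on each of which
$r_i$ is affine with linear part
$\sigma \Theta_i \cdots \Theta_0$.
So we have almost everywhere
$$
|\nabla \bangle{a_j,r_i}|^2 \ \le \ \sigma^2 \theta_{ij},
\qquad \text{where} \quad
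\theta_{ij} \ := \ |\Theta_i a_j|^2 \ \in \ [0,1].
$$
Because of $z_i = r_{i-1} - r_i$, the function
$f := 2\bangle{a_j,z_i}/\beta$ satisfies
$$
\tfrac54 |\nabla f|^2
\ \le \
\tfrac{10}{121} (\theta_{i-1,j} + \theta_{ij})
\ \le \ 1.
$$
From (MP) and $e^\xi - 1 \le 2\xi$ for $0 \le \xi \le 1$,
we infer
$\EE e^f - 1 \le \frac{20}{121} \EE(\theta_{i-1,j} + \theta_{ij})$.
Now insert $z_i$ into~\eqref{key} and take expectations.
For $\kappa_i := \sum_j \mu_j \EE \theta_{ij}$, this yields
$$
\kappa_i
\ \le \
\tfrac{40}{121} (\kappa_{i-1} + \kappa_i)
\ \le \
\tfrac13 (\kappa_{i-1} + \kappa_i).
$$
Thus, we have $\kappa_i \le \kappa_{i-1}/2$, and hence
$\kappa_s \le 3N2^{-s}$. Using~\eqref{weights} and (MP) once
more, we arrive at
$$
\EE |r_s|^2
\ \le \
\tfrac12 \sum_j \mu_j \EE \bangle{a_j,r_s}^2
\ \le \
\tfrac54 \sigma^2 \kappa_s
\ \le \
\tfrac14.
$$
So, with probability at least $3/4$, we have $|r_s| \le 1$ and
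thus $r_s \in K$. In this event,
$Z = (z_1 + \ldots + z_s + r_s)/(s+1)$ lies in $K$, as claimed.

\smallskip
{\em Rounding inside the face.}
Put $\tau := \sqrt{2\log(4N)}$. Each of the events
$\bangle{a_j,Z} > \tau$ has probability at most $1/(4N)$.
Hence $Z$ lies with probability at least $1/2$ in
$$
K' \ := \
\{z \in K; \; |\bangle{a_j,z}| \le \tau \text{ for all } j\}.
$$
The edge vectors of $F$ generate a full lattice
$\Gamma_F \subseteq W$. If $q_0$ is a vertex of $F$, then (BS)
shows that $K'$ meets $q_0 - y_0 + \Gamma_F$. This gives
$q' \in F \cap \Gamma$ with $q' - y_0 \in K'$.
By~\eqref{weights}, all $|\bangle{a_j,q'-q}|$ are bounded by
$\beta\log(3N) + \tau = O(\log^2 N)$.
\end{proof}

For Theorem~\ref{mainb}, two exact statements in the plane take
the place of these estimates. A lattice polytope is {\em smooth\/}
if its toric variety is. A lattice triangle is {\em unimodular\/}
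if it has no lattice points besides its vertices.

\begin{proposition}
\label{triang}
Every lattice polygon $Q \subseteq V$ has a triangulation $\cT$
into unimodular triangles with the following property.
If a smooth lattice polygon $S \subseteq V$ refines $Q$ and is not
a unimodular triangle, then $S$ contains a translate of $-T$ for
every $T \in \cT$.
\end{proposition}

\begin{proof}
Let $\rho$ be a primitive inner edge normal of $S$, and
$\rho', \rho''$ the inner normals of the two adjacent edges.
By smoothness, these two edges reach height one over $S_\rho$.
Thus, any $f \in \Gamma$ satisfies
\begin{equation}
\label{layer}
\rho(f) = 1, \quad \rho'(f) \ge 0, \quad \rho''(f) \ge 0
\qquad \Longrightarrow \qquad
S_\rho + [0,f] \ \subseteq \ S.
\end{equation}
We dissect $Q$, independently of $S$, into unimodular triangles
each of which is a half of a parallelogram having a translate
in $S$. This is enough, since such a dissection is automatically
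a triangulation. We use induction on the number of lattice points
of $Q$ and distinguish three cases.

First, suppose that the tangent cone $D$ of $Q$ at some vertex
$q_0$ is not generated by a lattice basis.
Let $f_0, \ldots, f_k$ be the consecutive lattice points on the
bounded edges of $D' := \conv(D \cap \Gamma \setminus \{0\})$.
Then $Q$ is dissected into the unimodular triangles
$T_j := q_0 + \conv(0,f_{j-1},f_j)$ and the lattice polytope
$Q' := Q \cap (q_0 + D')$.
The integral form $\rho_j$ with
$\rho_j(f_{j-1}) = \rho_j(f_j) = 1$ lies in the interior of the
dual cone $D^\vee$. It is not a sum of two nonzero integral forms
from $D^\vee$, because these would be the dual basis of
$f_{j-1}, f_j$, forcing $D = \cone(f_{j-1},f_j)$.
Since the normal fan of $S$ induces a regular subdivision of
$D^\vee$, it follows that $\rho_j$ is an edge normal of $S$ and
that its two neighbours lie in $D^\vee$.
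By~\eqref{layer}, the polygon $S$ contains a parallelogram with
sides $f_j - f_{j-1}$ and $f_j$, which takes care of $T_j$.
If $Q'$ is a polygon, then its edge normals are among those of
$Q$ and the $\rho_j$. So $S$ refines $Q'$, and the induction
hypothesis applies.

Second, suppose that $Q$ is smooth and not a triangle. Then two
consecutive angles of $Q$ add up to at least $\pi$. In suitable
lattice coordinates $y_1,y_2$, the edge between them is
$[0,k] \times \{0\}$ with inner normal $y_2$, and the adjacent
edges have the inner normals $y_1$ and $ay_2 - y_1$, where
$a \ge 0$. The part $y_2 \le 1$ of $Q$ consists of $k$ unit
squares and the triangles
$$
\conv \bigl( (k,0), (k+j-1,1), (k+j,1) \bigr),
\qquad 1 \le j \le a.
$$
So it is dissected into halves of parallelograms with sides
$(1,0)$ and $(j,1)$, where $0 \le j \le a$.
The neighbours of $y_2$ in the normal fan of $S$ lie in
$\cone(y_1,y_2)$ and $\cone(y_2,ay_2-y_1)$, and hence they are
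nonnegative on these vectors $(j,1)$. By~\eqref{layer}, all the
parallelograms have translates in $S$. The remaining part
$y_2 \ge 1$ of $Q$ is a segment or a lattice polygon refined
by~$S$, and we conclude by induction.

Finally, let $Q$ be a smooth triangle. In suitable coordinates,
it is a multiple of $\Delta := \conv(0,e_1,e_2)$, and thus it is
triangulated by translates of $\pm \Delta$. It suffices to find a
unit square in $S$. If $S$ is a triangle, then it is a translate
of $k\Delta$ with $k \ge 2$, and this is clear. Otherwise, by the
symmetry of $\Delta$, we may assume that $S$ has an edge normal
strictly between $y_2$ and $-y_1-y_2$. Then the neighbour of $y_2$
on this side is $ay_2 - y_1$ with $a \ge 0$, and the other one
lies in $\cone(y_1,y_2)$. So~\eqref{layer} applies to
$\rho = y_2$ and $f = e_2$.
\end{proof}

\begin{proposition}
\label{plane}
Let $\cT$ be a triangulation of a lattice polygon $Q \subseteq V$
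into unimodular triangles, and let $B \subseteq V$ be a polygon
containing a translate of $-T$ for every $T \in \cT$.
Suppose that for every edge $Q_w$ with edge vector $g$, the face
$B_w$ contains a translate of $[0,g]$.
Then $B + Q$ equals $B + (Q \cap \Gamma)$.
\end{proposition}

\begin{proof}
Otherwise, some translate $D$ of $-B$ meets $Q$ but misses
$Q \cap \Gamma$. If an edge $E$ of $\cT$ meets $D$, then the line
through $E$ intersects $D$ only in the relative interior of $E$.
By convexity, at most one of the two closed half planes bounded by
this line contains a translate of $E$ lying in $D$.
Call a side $E$ of $T \in \cT$ an {\em exit\/} of $T$ if it meets
$D$ and the half plane opposite to $T$ contains such a translate.

Every $T \in \cT$ meeting $D$ has an exit. Indeed, choose
$y \in D \cap T$ and $z$ with $T + z \subseteq D$. We have
$z \ne 0$, since $D$ misses the vertices of $T$.
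Let $t \in [0,1)$ be maximal such that the subset
$(1-t)y + t(T+z)$ of $D$ lies in $T$. Then this subset touches a
side $E$ of $T$ whose line it crosses for larger $t$.
So $E$ meets $D$, and $E+z$ lies beyond the line through $E$.

No exit lies in an edge $Q_w$ of $Q$, because then the face of $D$
on which $w$ is maximal would provide a translate on the inner
side. Moreover, an exit of one triangle is not an exit of the
adjacent one. So there is an infinite sequence
$T_1, T_2, \ldots$ in $\cT$, where $T_{k+1}$ adjoins $T_k$ along
an exit $E_k$ of $T_k$, and $E_{k+1} \ne E_k$.

Let $D_k$ be the part of $D$ in the closed half plane beyond $E_k$.
Since $E_k$ and $E_{k+1}$ are different sides of $T_{k+1}$,
the convex set $D_{k+1}$ misses $D \cap E_k$, and hence the whole
line through $E_k$. But it contains $D \cap E_{k+1}$, which lies
beyond this line. This shows $D_{k+1} \subsetneq D_k$ for all $k$,
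contradicting finiteness of $\cT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maina}]
Put $\ell := c(d)$. Consider a nonempty slice of $P$ parallel to
$V$, and translate it to a polyhedron $B \subseteq V$.
It has the same recession cone as $Q$, and it satisfies the
conclusion of Proposition~\ref{slice}. We have to show
$B + Q = B + (Q \cap \Gamma)$.

Choose finitely many segments
$$
I_j \ = \ p_j + [-\ell/2,\ell/2] \, g_j \ \subseteq \ B
$$
as follows. Take all vertices of $B$, with $g_j = 0$.
In addition, whenever a face of $B$ contains a translate of
$[0,\ell g]$ for an edge vector $g$ of $Q$, take one such
translate in this face, with $g_j = g$.
Proposition~\ref{slice} for $w = 0$ shows that the $g_j$ span $V$.
Let $B_0 \subseteq B$ be the convex hull of the $I_j$.
For $x \in B+Q$, consider the nonempty polytope
$$
\Sigma \ := \
\Bigl\{ t; \ t_j \ge 0, \ \sum_j t_j = 1, \
x - \sum_j t_jp_j \in Q \Bigr\}.
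$$
The points $x$ for which $\Sigma$ contains a strictly positive
vector $t^0$ are dense in $B+Q$. As $B_0 + (Q \cap \Gamma)$ is
closed, it suffices to show that it contains these points.

We adapt a Euclidean structure to such an $x$. Starting with an
arbitrary one, let $\mathcal{H}$ be the closed convex set of
positive definite symmetric maps $V \to V$ of determinant at
least one, and consider
$$
\phi \colon \Sigma \times \mathcal{H} \ \to \ \RR,
\qquad
(t,H) \ \mapsto \ \sum_j t_j |Hg_j|.
$$
This function is linear in $t$ and convex in $H$, and
$\phi(t^0,H)$ is positive and tends to infinity with $H$.
By the minimax theorem, there is a pair $(t,H)$ with
$$
\phi(t',H) \ \le \ \phi(t,H) \ \le \ \phi(t,H')
\qquad \text{for all } t' \in \Sigma, \ H' \in \mathcal{H}.
$$
From now on, we use the norm $y \mapsto |Hy|/\phi(t,H)$ and
denote it again by $|\cdot|$. Then $\sum_j t_j|g_j| = 1$ holds.
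Set $p := \sum_j t_jp_j \in B$ and $q := x - p \in Q$.

The left inequality says that $t$ maximizes $\sum_j t_j'|g_j|$ on
$\Sigma$. Linear programming duality provides a linear form $w$
with $q \in Q_w$ such that $t$ maximizes
$\sum_j t_j'(|g_j| - w(p_j))$ among all probability vectors $t'$.
This means
$$
|g_j| \ \le \ 1 + w(p_j) - w(p) \qquad \text{for all } j.
$$
By Proposition~\ref{slice}, each edge vector of $Q_w$ occurs as a
$g_j$ with $p_j \in B_w$, and thus with $w(p_j) \le w(p)$.
So all edge vectors of $Q_w$ have norm at most one.

By polar decomposition, the right inequality gives
$\sum_j t_j|Ug_j| \ge 1$ for all $U \in {\rm SL}(V)$.
Write $a_j := g_j/|g_j|$, with $a_j := 0$ if $g_j = 0$.
Differentiating at $U = {\rm id}$ shows that
$\sum_j t_j|g_j| \, a_j \otimes a_j$ is a multiple of the identity.
Its trace is one, and we obtain
\begin{equation}
\label{lewis}
y \ = \ d \sum_j t_j \bangle{a_j,y} \, g_j
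\qquad \text{for all } y \in V.
\end{equation}
By Carath\'eodory's theorem in dimension $d + d(d+1)/2$, we may
replace $t$ with a probability vector having at most
$(d+1)(d+2)/2$ nonzero entries, preserving both $p$
and~\eqref{lewis}.

Now apply Proposition~\ref{rounding} to $q \in Q_w$.
In part~(ii), use the nonzero $a_j$ with $t_j > 0$, an orthonormal
basis, and their negatives. These are
$N \le (d+3)^2 \le (d+1)^4$ vectors.
With $C := 32C_0$, the better of the two parts yields a point
$q' \in Q \cap \Gamma$ such that
$$
d \, |\bangle{a_j,q-q'}| \ \le \ \ell/2
\qquad \text{whenever } t_j > 0.
$$
Using~\eqref{lewis}, we conclude
$$
x - q'
\ = \
p + (q-q')
\ = \
\sum_j t_j \bigl( p_j + d \bangle{a_j,q-q'} \, g_j \bigr)
\ \in \ B_0.
$$
So $x$ lies in $B_0 + (Q \cap \Gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cora}]
For~(i), we check that $\Delta_u$ refines $\Delta_v$.
Both have the recession cone $\Delta_0$. Let $y$ be a vertex of
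$\Delta_u$ and $\gamma_0$ the smallest face of $\gamma$
containing~$y$. Because of $v \in \lambda(u)$, there is a point
$y' \in \gamma_0 \cap \Delta_v$. A linear form attaining its
minimum on $\Delta_u$ at $y$ is the sum of a form factoring
through $\deg$ and a form that is nonnegative on $\gamma$ and zero
on $\gamma_0$. So it attains its minimum on $\Delta_v$ at $y'$.
Thus, the normal cone at $y$ is contained in that at $y'$,
as required. This also shows
$\Delta_{mu} + \Delta_v = \Delta_{mu+v}$: by the same argument, a
form minimized at $y$ attains its minimum on $\Delta_{mu+v}$ at
$my+y'$. As all edges of $\Delta_{mu} = m\Delta_u$ have length at
least $m$, Theorem~\ref{maina} applies.

For~(ii), let $P$ and $Q$ be the lattice polytopes of $\cL$
and $\cN$. Then $P$ refines $Q$, the dimension of $Q$ is $d$,
and $P+Q$ is the polytope of $\cL \otimes \cN$.
The $Q$-edges correspond to the invariant curves of positive
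$\cN$-degree, and their lengths are the $\cL$-degrees.
So the assertion follows from Theorem~\ref{maina}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainb}]
Let $P, Q \subseteq \RR^n$ be the lattice polytopes of $\cL$
and $\cN$, where $n = \dim X$. Because of $c(1) \le 1$,
Theorem~\ref{maina} covers the case $\dim Q \le 1$.
So let $Q$ be a polygon, and choose $\cT$ as in
Proposition~\ref{triang}. Given a lattice point $x \in P+Q$,
put $B := P \cap (x+V)$. We have to show
$x \in B + (Q \cap \Gamma)$.

Let $\Omega \subseteq \RR^n/V$ be the compact convex set of all
points over which the fibre of $P$ contains a translate of $-T$
for each $T \in \cT$. If the class of $x$ lies in $\Omega$,
then Propositions~\ref{slice} and~\ref{plane} give the assertion.

Otherwise, there is a linear form $w$ on $\RR^n/V$ that is smaller
at $x$ than at any point of $\Omega$. Choosing $w$ generically,
we achieve that the face $S := P_w$ lies in a translate of $V$.
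As $S$ refines $Q_w = Q$, it is a polygon, and as a face of $P$,
it is smooth. Because of $w(S) \le w(x)$, its class is not
in $\Omega$. By Proposition~\ref{triang}, it is a unimodular
triangle. Consequently, $Q$ is a lattice translate of $kS$ for an
integer $k \ge 1$.

Choose lattice coordinates $y_1, \ldots, y_n$ such that
$S = \conv(0,e_1,e_2)$ and the tangent cone of $P$ at the origin is
the positive orthant. By smoothness, the facet of $P$ that contains
$[e_1,e_2]$ but not $S$ is given by an inequality
$$
y_1 + y_2 \ \le \ 1 + b_3y_3 + \ldots + b_ny_n,
\qquad b_i \in \ZZ.
$$
For $i \ge 3$, one primitive step along the edges leaving the
facet $y_i = 0$ at the three vertices of $S$ leads to the points
$$
e_i, \qquad e_i + (1+b_i)e_1, \qquad e_i + (1+b_i)e_2
$$
of $P$. If $b_i \ge 1$ holds, then $P$ contains $e_i + 2S$, and
Proposition~\ref{triang} shows that the class of $e_i$ lies in
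$\Omega$. Thus, we have $w(x) < w(e_i)$ in this case.
On the other hand, $w(x) = x_3w(e_3) + \ldots + x_nw(e_n)$ holds
with nonnegative integers $x_j$ and nonnegative $w(e_j)$.
So $b_i \ge 1$ forces $x_i = 0$, and we obtain
$b_3x_3 + \ldots + b_nx_n \le 0$.

It follows that $B$ is contained in the triangle
$(0,0,x_3,\ldots,x_n) + S$. By Proposition~\ref{slice}, it contains
translates of $[0,e_1]$ and $[0,e_2]$, and hence it equals this
triangle. Every lattice point of $(k+1)S$ is the sum of a lattice
point of $S$ and one of $kS$. Therefore $x$ lies in
$B + (Q \cap \Gamma)$.
\end{proof}

\end{document}
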